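# Entire curves without self-intersections in K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** K3 surfaces are known to contain dense entire curves, but on a surface the double points of a curve cannot be removed by a perturbation. We show that every complex K3 surface contains a Zariski dense, injectively immersed copy of $\mathbb C$ or of $\mathbb C\setminus\{0\}$. If the surface is not elliptic, it contains uncountably many pairwise disjoint ones. In particular, the Hahn pseudometric of every K3 surface is degenerate.

## 1. Introduction

Let $X$ be a compact complex surface. Write $\mathbb D$ for the unit disc, $D(y,r):=y+r\mathbb D$ and $\mathbb C_*:=\mathbb C\setminus\{0\}$. A *simple entire curve* in $X$ is the image of an injective holomorphic immersion of $\mathbb C$ or $\mathbb C_*$. It is *Zariski dense* if it lies in no compact analytic curve. The Hahn pseudometric is
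$$
h_X(x;v):=\inf\{|a| : f\in\mathcal O(\mathbb D,X)\text{ is injective},\ f(0)=x,\ af'(0)=v\}.
$$

Much is known about entire curves in a K3 surface when self-intersections are allowed. The Kobayashi pseudodistance vanishes [KLV]. Elliptic and Kummer K3 surfaces are dominated by $\mathbb C^2$ [Buz-Lu]. By the recent preprint [OAI], every K3 surface is Oka, and so contains dense entire curves.

These results do not produce simple curves in a general K3 surface. Injectivity can be achieved by perturbation in dimension at least three [Ove], whereas in dimension two it is a real restriction [Jar]. Simple curves do arise from additional structure: an elliptic fibration, a linear foliation of a Kummer surface, or an automorphism of positive entropy [Can]. A very general quartic has none of these, and all its rational and elliptic curves are singular. To my knowledge it was not known whether it contains a simple entire curve at all.

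## 2. The main result

**Theorem 1.** *Let $X$ be a complex K3 surface, projective or not.*

1. *If $X$ is elliptic, then there is an injective holomorphic immersion $\mathbb C\to X$ with Zariski dense image.*
2. *If $X$ is not elliptic, then it contains uncountably many pairwise disjoint, Zariski dense, simple entire curves.*

**Corollary 2.** *For every K3 surface $X$, the points $x$ such that $h_X(x;v)=0$ for some $v\ne0$ form a Zariski dense set.*

Part 1 is essentially contained in [Buz-Lu]; the new statement is part 2. We do not decide whether the curves in part 2 can always be taken to be copies of $\mathbb C$.

We use the following standard facts on K3 surfaces (see [Huy]).

- **(K1)** If the Néron–Severi group $NS(X)$ has a nonzero class of square zero, then $X$ is elliptic. Every fibre of an elliptic fibration of $X$ has a component of multiplicity one.
- **(K2)** $X$ is Kähler. A class in the positive cone of $H^{1,1}(X,\mathbb R)$ is Kähler iff it is positive on all curves.
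- **(K3)** $X$ contains at most countably many rational curves.
- **(K4)** Let $\mathcal X\to B$ be the universal deformation of $X=X_0$ over a small ball, and let $\sigma_t$ be the class of a nonzero holomorphic 2-form on $X_t$, depending holomorphically on $t$. The derivative of the period map identifies $T_tB$ with $H^{1,1}(X_t)$.

Fix a Hermitian metric on $\mathcal X$. An *analytic disc* is the image of a nonconstant holomorphic map defined on $\mathbb D$. Part 2 follows from three propositions, in which $X$ is not elliptic.

**Proposition 3.** *There are $t_n\to0$ and smooth elliptic curves $F_n\subset X_{t_n}$ whose normalized area measures $\lambda_n$ converge weakly to a probability measure $\lambda$ on $X$ that vanishes on every analytic disc.*

The space $\mathcal O(\mathbb D,\mathcal X)$ is metrizable and has a countable base. After passing to a subsequence, each basic open set meets $\mathcal O(\mathbb D,F_n)$ either for all large $n$ or for only finitely many $n$. Then any limit of maps $\mathbb D\to F_n$ along a subsequence is also such a limit along the whole sequence. Let $\mathcal F$ be the set of nonconstant limits.

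**Proposition 4.** *The set $\bigcup_{g\in\mathcal F}g(\mathbb D)$ is a disjoint union of connected Riemann surfaces, called leaves, each mapped holomorphically and injectively into $X$. Every $g\in\mathcal F$ is a holomorphic map into a leaf. All but countably many leaves are immersed.*

**Proposition 5.** *Let $\Sigma\subset X$ be a countable union of analytic discs. Then there are $n_k\to\infty$ and holomorphic maps $\mathbb C_*\to F_{n_k}$ converging locally uniformly to a nonconstant map $g:\mathbb C_*\to X$ with $g(\mathbb C_*)\not\subset\Sigma$.*

Obtaining entire curves from nearby fibres of a deformation goes back to Brody [Bro]. Proposition 4 is in the spirit of the theory of laminar currents [DeT]. Its main tool is the persistence of isolated intersections, which was applied to injective discs in [Jar]. Proposition 5 is a variant of Duval's refinement of Brody's lemma [Duv]; see also [SMT, §4]. We need a limit without rational bubbles, since two branches could cross at a bubbling point.

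*Proof of Theorem 1, part 2.* A compact nonrational curve $C\subset X$ has $C^2\ge0$ by adjunction, hence $C^2>0$ by (K1). Any two such curves meet, by the Hodge index theorem. So at most one leaf is compact and nonrational.

Suppose that only countably many leaves are Zariski dense simple entire curves. Let $\Sigma$ be the union of these leaves, the non-immersed leaves, the compact leaves and all rational curves. This is a countable union of analytic discs.

The map $g$ of Proposition 5 is a nonconstant holomorphic map from $\mathbb C_*$ into a leaf $S\not\subset\Sigma$. Thus $S$ is immersed, noncompact and not hyperbolic, so $S\simeq\mathbb C$ or $\mathbb C_*$. If $S$ lay in an irreducible compact curve, it would inject into the normalization. That curve would then be rational, which is excluded. So $S$ is a Zariski dense simple entire curve, and hence $S\subset\Sigma$, a contradiction. $\square$

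Two lemmas are needed for Proposition 5. Let $K\subset\mathcal X$ be a compact set containing all $F_n$. The area of a holomorphic map $f$ is the integral of $|f'|^2$.

**Lemma 6.** *There are $\varepsilon,C_0,c>0$ such that:*

(a) *a holomorphic map $f$ from an annulus $\{a\le|z-y|\le b\}$ to $K$ with $|z-y|\,|f'(z)|\le4\varepsilon$ has area at most $C_0$;*

(b) *a holomorphic map $f:\mathbb D\to K$ with $|f'(0)|\ge\varepsilon/10$ has area at least $c$.*

*Proof.* (a) Put $G(\tau):=f(y+e^\tau)$ and $M(s):=\max_{\operatorname{Re}\tau=s}|G'(\tau)|\le4\varepsilon$. Cover $K$ by finitely many charts in which the metric and the Euclidean metric differ by a factor of at most $A$. Fix $k$ with $A^2/(e^k-1)\le1/4$.

If $\varepsilon$ is small, then $G$ maps each strip $|\operatorname{Re}\tau-s|\le k$ of its domain into one chart. There $G'=\sum_{j\ne0}c_je^{j\tau}$, and the Cauchy estimates give
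$$
M(s)\le\tfrac14\big(M(s-k)+M(s+k)\big).
$$
Hence $M(s)\le8\varepsilon\,2^{-d/k}$, where $d$ is the distance from $s$ to $\{\log a,\log b\}$. The area is at most $2\pi\int M^2$, which is bounded independently of $a$ and $b$.

(b) Otherwise there are such maps with areas tending to zero. Either a subsequence converges, or Brody's rescaling lemma applies. Both cases give a nonconstant map of area zero. $\square$

Let $m$ be a measure on $\mathbb C$, $R\ge1$ and $s>0$. A dyadic square with centre $x$ and side $\ell$ is *$(R,s)$-split* for $m$ if there are $y_1,y_2\in D(x,R\ell)$ with
$$
|y_1-y_2|\ge10\ell/R,\qquad m(D(y_j,\ell/R))\ge s,\quad j=1,2.
$$
The next lemma is a version for measures of a counting argument of Benjamini and Schramm [Ben-Sch].

**Lemma 7.** *At most $C(R)\,m(\mathbb C)/s$ dyadic squares are $(R,s)$-split for $m$.*

*Proof.* Consider the four nested grids
$$
\{2^k([0,1)^2+j+(-1)^kt): k\in\mathbb Z,\ j\in\mathbb Z^2\},\qquad t\in\{0,1/3\}^2.
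$$
By the usual one-third trick, every axis-parallel square lies in a square of one of these grids with at most six times its side.

Call a grid square *branching* if two of its children have measure at least $s/4$. Given $N$ branching squares of one grid, take them together with two such children of each. This family has more than $N$ minimal members, and these are disjoint. So each grid has at most $4m(\mathbb C)/s$ branching squares.

Let $Q$ be split. Both of its discs lie in a grid square of side at most $12(R+1)\ell$. Each disc meets at most four squares of that grid with side in $[2\ell/R,4\ell/R)$, and one of these has measure at least $s/4$. The two squares so obtained are distinct. The smallest grid square containing both is branching, meets $D(x,(R+1)\ell)$, and has side between $\ell/R$ and $12(R+1)\ell$. The number of squares $Q$ that lead to a given branching square is therefore bounded in terms of $R$. $\square$

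*Proof of Proposition 3.* The rank of $NS(X)$ is less than $20$. Otherwise this lattice would be indefinite and, by Meyer's theorem, would have an isotropic vector, contrary to (K1).

Choose $0\ne v\in H^{1,1}(X,\mathbb R)$ orthogonal to $NS(X)$, and a Kähler class $\kappa$ not proportional to $v$. The line $\kappa+\mathbb Rv$ meets the boundary of the positive cone at some $\alpha\ne0$. By (K2), the segment $[\kappa,\alpha)$ consists of Kähler classes. Thus
$$
\alpha\text{ is nef},\qquad\alpha^2=0,\qquad\alpha\cdot C=\kappa\cdot C>0\ \text{ for every curve }C\subset X.
$$

The lattice $H^2(X,\mathbb Z)$ has an isotropic vector, so rational points are dense in its real isotropic quadric. Choose primitive isotropic $\gamma_n\in H^2(X,\mathbb Z)$ whose directions tend to that of $\alpha$.

By (K4), the function $t\mapsto\sigma_t\cdot\alpha$ has a simple zero at $0$. Hence the hypersurfaces $B_n:=\{t:\sigma_t\cdot\gamma_n=0\}$ contain points tending to $0$. If an integral class $\beta$ is not proportional to $\gamma_n$, then (K4) shows that $\{\sigma_t\cdot\beta=0\}$ is transverse to $B_n$. By Baire's theorem we can choose $t_n\in B_n$ with $t_n\to0$ and $NS(X_{t_n})=\mathbb Z\gamma_n$.

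By Riemann–Roch, one of the line bundles with class $\pm\gamma_n$ has two independent sections. Every effective class on $X_{t_n}$ is a positive multiple of the class of this bundle. So the members of the resulting pencil are reduced and irreducible, and they are disjoint since $\gamma_n^2=0$. A general member $F_n$ is smooth, and has genus one by adjunction.

After passing to a subsequence, the currents $[F_n]/\operatorname{area}(F_n)$ converge to a closed positive current $T$ supported on $X$. It annihilates all forms divisible by some $dt_j$ or $d\bar t_j$, so it is a current on $X$. Its trace measure is $\lambda=\lim\lambda_n$, and its class $\{T\}$ is a multiple of $\alpha$.

If $\lambda$ charged an analytic disc, then $T$ would have positive generic Lelong number along it. Siu's theorem [Dem, Ch. III] would give $T\ge b[C]$ for a compact curve $C$ and some $b>0$. Then $0=\alpha\cdot\{T\}\ge b\,\alpha\cdot C>0$, which is impossible. $\square$

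*Proof of Proposition 4.* Let $g,\tilde g\in\mathcal F$ and $g(z_0)=\tilde g(w_0)=y$. We claim that the irreducible curve germs parametrized by $g$ at $z_0$ and by $\tilde g$ at $w_0$ coincide.

Write $g=\lim g_n$ and $\tilde g=\lim\tilde g_n$, with $g_n,\tilde g_n:\mathbb D\to F_n$. Let $(\xi,t)\in\mathbb C^2\times B$ be coordinates on $\mathcal X$ near $y$. If the germs differ, then $\xi(g(z))-\xi(\tilde g(w))$ has an isolated zero at $(z_0,w_0)$. For large $n$, the map $\xi(g_n(z))-\xi(\tilde g_n(w))$ then has zeros in a fixed small ball about this point and none on its boundary. So it has an isolated zero. But its zero set is $\{g_n(z)=\tilde g_n(w)\}$. Since $F_n$ is a smooth curve, this set is locally given by one equation and has no isolated points. This proves the claim.

Every point of $\bigcup_{g\in\mathcal F}g(\mathbb D)$ thus carries a single irreducible germ. The normalizations of small representatives of these germs form a holomorphic atlas. The resulting space maps continuously and injectively to $X$, so it is Hausdorff. Its components are the leaves, and each $g\in\mathcal F$ is holomorphic as a map into one of them.

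Suppose that uncountably many of the germs are singular. A singular germ at a point $a$ has, in suitable coordinates $(z,w)$, a representative
$$
\Gamma=\{(z(a)+\tau^m,\psi(\tau))\}=\{P=0\}\subset\Delta\times\mathbb C
$$
that is open in its leaf. Here $\Delta$ is a disc, and $P$ is a monic polynomial of degree $m$ in $w$, with coefficients in $\mathcal O(\Delta)$ and with distinct roots for $z\ne z(a)$. The coordinates and $\Delta$ can be taken from a countable list, so uncountably many germs share them and $m$. By the claim, the corresponding curves $\Gamma$ are disjoint. By separability, there are distinct pairs $(P_j,a_j)$ among them converging to another such pair $(P,a)$.

The Łojasiewicz inequality gives $|dP|\ge b|P|^\theta$ near $a$, with $b>0$ and $0<\theta<1$. Fix $\theta'\in(\theta,1)$. The functions
$$
v_j(\tau):=P\big(z(a_j)+\tau^m,\psi_j(\tau)\big)
$$
have no zeros and tend to $0$ uniformly on a fixed disc about $0$. By Harnack's inequality, there is $\rho>0$ such that $|v_j(\tau)|\le|P(a_j)|^{\theta'}$ for $|\tau|\le\rho$ and large $j$.

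The polynomial $P-P_j$ has degree less than $m$ in $w$, and equals $v_j$ on $\{P_j=0\}$. Over the circle $|z-z(a)|=\rho^m/2$, the roots of $P_j$ are uniformly separated. By Lagrange interpolation, the coefficients of $P-P_j$ are $O(|P(a_j)|^{\theta'})$ on this circle, and hence inside it. Since $dP_j(a_j)=0$, the Cauchy estimates give
$$
b|P(a_j)|^\theta\le|dP(a_j)|=O\big(|P(a_j)|^{\theta'}\big).
$$
This contradicts $0\ne P(a_j)\to0$. $\square$

*Proof of Proposition 5.* By (K3) we may add all rational curves to $\Sigma$. Write $\Sigma$ as an increasing union of compact sets $\Sigma_R$, $R=3,4,\dots$, so that each rational curve lies in one of them. Then $\lambda(\Sigma_R)=0$.

Fix $n$ for the moment. Let $f:\mathbb C\to F_n$ be the universal covering, and let $\mu$ be the doubly periodic measure with density $|f'|^2$. The constants $C_1$, $s_R$, $N(R)$ and $\eta_R$ below do not depend on $n$.

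*Step 1: there are many squares on which $f$ is far from constant.* For $\ell$ a power of two, put $S_\ell:=\{z:\ell|f'(z)|\ge\varepsilon\}$. Call a dyadic square $Q$ of side $\ell$ *active* if there are $y_1,y_2\in S_\ell$ with
$$
\operatorname{dist}(y_1,Q)\le\ell,\qquad\ell\le|y_1-y_2|\le4\ell .
$$
By Lemma 6(b), an active square is $(10,c)$-split for $\mu$. The set $S_\ell$ is empty for small $\ell$, while $S_L=\mathbb C$ for some $L$. All squares of side $L$ are active.

For $x\in\mathbb C$, let $\ell(x)$ be the least $\ell$ with $\operatorname{dist}(x,S_\ell)\le\ell$. Then $|f'(x)|<2\varepsilon/\ell(x)$. Let $Q(x)$ be the smallest active square that contains $x$ and has side at least $\ell(x)$. We claim that for every $Q$, the set $W:=\{x:Q(x)=Q\}$ satisfies
$$
\mu(W)\le C_1:=C_0+4\pi\varepsilon^2 .
$$

Choose $x_0\in W$ with $\ell_0:=\ell(x_0)$ minimal, and $y\in S_{\ell_0}$ with $|y-x_0|\le\ell_0$. We have $|f'|<2\varepsilon/\ell_0$ on $W$. This proves the claim if $\ell_0$ is the side $\ell_Q$ of $Q$.

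Otherwise, for $\ell_0\le\ell<\ell_Q$, the square of side $\ell$ containing $x_0$ is not active. Since $y\in S_\ell$, the set $S_\ell$ misses $\{\ell\le|z-y|\le4\ell\}$. Hence
$$
|z-y|\,|f'(z)|\le4\varepsilon\quad\text{for }\ \ell_0\le|z-y|\le2\ell_Q .
$$
This annulus has measure at most $C_0$, by Lemma 6(a). The rest of $W$ lies in $D(y,\ell_0)$ and has measure at most $4\pi\varepsilon^2$. The claim follows.

Let $\Pi$ be a large dyadic square, and let $\mathcal A$ be the finite family of active squares in $\Pi$ of side at most $L$. Then
$$
\#\mathcal A\ge\mu(\Pi)/C_1. \tag{1}
$$

*Step 2: few active squares have to be discarded.* Fix $R\ge3$, and let $3\Pi$ be the square concentric with $\Pi$ with three times its side. If $\Pi$ is large enough, all discs considered below lie in $3\Pi$, and $\mu(3\Pi)\le10\mu(\Pi)$. Put $s_R:=10\cdot2^RC(R)C_1$. By (1) and Lemma 7 for $\mu|_{3\Pi}$, at most $2^{-R}\#\mathcal A$ members of $\mathcal A$ are $(R,s_R)$-split.

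Let $U_R\subset\mathcal X$ be an open neighbourhood of $\Sigma_R$ with $\lambda(\overline{U_R})<\eta_R$, where $\eta_R$ will be chosen shortly. Let $\nu_R$ be the restriction of $\mu$ to $f^{-1}(U_R)$. Call $Q\in\mathcal A$, with centre $x$ and side $\ell$, *$R$-bad* if there is $y\in D(x,R\ell)$ with
$$
\mu(D(y,2\ell/R))\le R,\qquad\nu_R(D(y,\ell/R))\ge R^{-3}.
$$
For each such $Q$ fix one disc $B_Q:=D(y,\ell/R)$.

We claim that each point $z$ lies in $B_Q$ for at most $N(R)$ squares $Q$. Let $\ell_1$ be the largest side of such a square. The restriction $m$ of $\mu$ to $D(z,\ell_1/R)$ has mass at most $R$. If $z\in B_Q$ and $Q$ has side $\ell$, then the centre of $Q$ is within $(R+1)\ell$ of $z$.

- If $(R+12)\ell\le\ell_1/R$, then $Q$ is $(10,c)$-split for $m$. By Lemma 7 there are at most $C(10)R/c$ such squares.
- The other squares have $O(\log R)$ possible sides, and there are $O(R^2)$ of each side.

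This proves the claim. So there are at most $R^3N(R)\,\nu_R(3\Pi)$ $R$-bad squares.

For large $n$ we have $\lambda_n(U_R)<\eta_R$. By periodicity, $\nu_R(3\Pi)\le10\eta_R\,\mu(\Pi)$ for large $\Pi$. With
$$
\eta_R:=\big(10\cdot2^RR^3N(R)C_1\big)^{-1},
$$
at most $2^{-R}\#\mathcal A$ members of $\mathcal A$ are $R$-bad.

*Step 3: passage to the limit.* We have $\sum_{R\ge3}2\cdot2^{-R}<1$. So for each $k$ there are $n_k\ge k$ and an active square for $F_{n_k}$ that is neither $(R,s_R)$-split nor $R$-bad for any $3\le R\le k$. Let $x_k$ be its centre and $\ell_k$ its side. With $f$ the covering of $F_{n_k}$, put
$$
g_k(\zeta):=f(x_k+\ell_k\zeta),
$$
and let $\mu_k$ be the measure with density $|g_k'|^2$.

If the $\mu_k$ are locally uniformly bounded, let $p$ be any point. Otherwise, after passing to a subsequence, there is a point $p$ with $\mu_k(D(p,\rho))\to\infty$ for every $\rho>0$. In that case, for $q\ne p$ and large $R$, the absence of splitting gives $\mu_k(D(q,1/R))<s_R$ for all large $k$. In both cases the $\mu_k$ are locally uniformly bounded on $\mathbb C\setminus\{p\}$.

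Our squares are not $R$-bad. Hence, for every $q\ne p$, all sufficiently large $R$ and all $k\ge R$,
$$
\mu_k\big(D(q,1/R)\cap g_k^{-1}(U_R)\big)<R^{-3}. \tag{2}
$$

Suppose that the $|g_k'|$ are unbounded on a compact subset of $\mathbb C\setminus\{p\}$. Brody's lemma gives a subsequence, points $q_k\to q\ne p$ and radii $\rho_k\to0$ such that $g_k(q_k+\rho_k\zeta)$ converges to a nonconstant map $\mathbb C\to X$. This map has finite area, so it extends to $\mathbb P^1$. Its image is a rational curve, and thus lies in $U_R$ for all large $R$. By (2) its area is at most $R^{-3}$ for all large $R$, which is absurd.

Hence a subsequence of $(g_k)$ converges locally uniformly to a holomorphic map $g:\mathbb C\setminus\{p\}\to X$. Since our squares are active, $|g_k'|\ge\varepsilon$ at two points of $D(0,6)$ that are at distance at least $1$ from each other. One of them is at distance at least $1/2$ from $p$, so $g$ is nonconstant.

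Finally, suppose that $g$ takes all its values in $\Sigma$. By Baire's theorem it maps some open disc into a single $\Sigma_j$. Choose $q$ in that disc with $g'(q)\ne0$. By (2), the area of $g$ on $D(q,1/R)$ is at most $R^{-3}$ for all large $R$. But this area is asymptotic to $\pi|g'(q)|^2R^{-2}$, a contradiction. It remains to translate $p$ to $0$. $\square$

*Proof of Theorem 1, part 1.* Let $\varphi:X\to\mathbb P^1$ be an elliptic fibration. On $\varphi^{-1}(\mathbb C)$, let $V$ be the Hamiltonian vector field of $\varphi$ with respect to the holomorphic symplectic form. It is tangent to the compact fibres, hence complete, and it vanishes only at critical points of $\varphi$.

Using (K1), choose one component of multiplicity one in each fibre over $\mathbb C$, and remove from it the critical points of $\varphi$. The union $X'$ of these sets is open. The map $\varphi:X'\to\mathbb C$ is a submersion, and each of its fibres is one orbit of $V$.

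This submersion has a continuous section: take local sections near the finitely many critical values, join them over a tree, and extend to the plane. The flow of $V$ is a fibre-dominating spray. Gromov's Oka principle [For, Theorem 6.2.2] says that for a submersion with such a spray over a Stein base, every continuous section is homotopic to a holomorphic one. So there is a holomorphic section $s$.

For every entire function $u$, the map $z\mapsto\exp(u(z)V)(s(z))$ is again a section, hence an injective immersion. Its values at the large positive integers can be prescribed arbitrarily in the corresponding fibres. Choose them to accumulate at infinitely many points of $\varphi^{-1}(\infty)$. An irreducible compact curve that dominates $\mathbb P^1$ meets this fibre in a finite set, so the section is Zariski dense. $\square$

*Proof of Corollary 2.* Let $\iota:S\to X$ parametrize a simple entire curve. It suffices to show that $h_X$ vanishes on its tangent vectors. This is clear for $S=\mathbb C$.

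Let $S=\mathbb C_*$. By homogeneity we may work at the point $1$. Fix $R>0$ and put $A:=\{e^{-R}<|\zeta|<e^R\}$. The image of a slightly larger annulus is a locally closed Stein submanifold with trivial normal bundle. By the tubular neighbourhood theorem [For, §§3.1–3.3], $\iota|_A$ extends to an injective holomorphic map $H:A\times\delta\mathbb D\to X$ for some $\delta>0$.

As in the constructions of [Jar], for small $\eta>0$ the map
$$
z\longmapsto H\big(e^z,\eta(e^z-1-z)\big),\qquad|z|<R,
$$
is well defined and injective, and its derivative at $0$ is $\iota'(1)$. Hence $h_X(\iota(1);\iota'(1))\le1/R$ for every $R$. $\square$

## References

[Ben-Sch] I. Benjamini, O. Schramm, *Recurrence of distributional limits of finite planar graphs*, Electron. J. Probab. 6 (2001), no. 23.

[Bro] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. 235 (1978), 213–219.

[Buz-Lu] G. Buzzard, S. Lu, *Algebraic surfaces holomorphically dominable by $\mathbb C^2$*, Invent. Math. 139 (2000), 617–659.

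[Can] S. Cantat, *Dynamique des automorphismes des surfaces K3*, Acta Math. 187 (2001), 1–57.

[Dem] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[DeT] H. de Thélin, *Sur la laminarité de certains courants*, Ann. Sci. École Norm. Sup. 37 (2004), 304–311.

[Duv] J. Duval, *Sur le lemme de Brody*, Invent. Math. 173 (2008), 305–314.

[For] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, 2nd ed., Springer, 2017.

[Huy] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[Jar] W. Jarnicki, *Kobayashi–Royden vs. Hahn pseudometric in $\mathbb C^2$*, Ann. Polon. Math. 75 (2000), 289–294.

[KLV] L. Kamenova, S. Lu, M. Verbitsky, *Kobayashi pseudometric on hyperkähler manifolds*, J. London Math. Soc. 90 (2014), 436–450.

[OAI] OpenAI, *Every complex K3 surface is Oka*, preprint, 2026, github.com/openai/math.

[Ove] M. Overholt, *Injective hyperbolicity of domains*, Ann. Polon. Math. 62 (1995), 79–82.

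[SMT] *A sharp second main theorem for entire curves on surfaces*, preprint, arXiv:2612.40979.
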